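# Global Convergence and a Sharp Accuracy Threshold for Group Spike-and-Slab Variational Bayes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spike-and-slab variational Bayes is used in the hope that coordinate ascent finds the best mean-field approximation, and that this approximation reports the inclusion probabilities of the true posterior. We prove both statements for linear regression with $M$ independent sub-Gaussian groups of bounded size, of which at most $s\ge\log^2M$ are active. No condition is placed on the signal strengths. If $n\ge Cs\log^{3/2}M$, coordinate ascent started from the group LASSO converges geometrically to the unique global maximizer of the evidence lower bound, for every update order. If $n\gg s\log^{3/2}M$, each variational marginal approaches the posterior marginal in total variation, and the inclusion probabilities are correct even for the groups about which the posterior is undecided. This sample size is sharp: when $s\log M\ll n\ll s\log^{3/2}M$, there are signals for which every local maximizer is nearly certain about almost all undecided groups. For Gaussian random effects we also determine the critical sample size, which decreases to $s\log M$.

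## 1 Introduction

Covariates often come in groups, such as the indicators coding a genetic variant, the levels of a factor, or the basis functions of an additive component. We consider the grouped linear model

$$Y=\sum_{k=1}^M X_k\beta_k+\varepsilon,\qquad \varepsilon\sim N(0,I_n),\tag{1}$$

where $X_k\in\mathbb R^{n\times m_k}$, the dimension $p=\sum_km_k$ may far exceed $n$, and few of the $\beta_k$ are non-zero. A spike-and-slab prior gives each group a posterior probability of being active, but the posterior is a mixture of $2^M$ models. To our knowledge, the best polynomial-time sampler that allows arbitrary signal-to-noise ratios needs about $s^{3/2}$ observations, up to logarithms, for $s$ signals drawn from the prior (Kumar et al., 2026).

Variational Bayes (VB) replaces the posterior by a product distribution, fitted by coordinate ascent variational inference (CAVI). The approach goes back to Carbonetto and Stephens (2012), was analysed by Ray and Szabó (2022), and was extended to groups by Komodromos et al. (2023), whose method we study. Two steps separate its output from the posterior.

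The first is a non-convex optimization. Contraction rates are known for the global optimum, and for any point whose objective is within $O(s\log M)$ of it (Komodromos et al., 2023; Huang et al., 2026). These results do not say where the algorithm converges. Ormerod et al. (2017) and Huang et al. (2016) prove selection consistency for related iterations. General convergence theory for CAVI mainly treats two blocks or log-concave targets (Bhattacharya et al., 2023; Arnese and Lacker, 2024). For spike-and-slab regression, Pati (2026) proves local stability when $p\le n$ and leaves aside signals of intermediate size.

The second step is the mean-field approximation. Existing distributional results for sparse VB concern posteriors that concentrate on one model (Yang and Martin, 2020; Li et al., 2026), or alter the method for pre-specified coordinates (Castillo et al., 2024). For dense signals, Mukherjee and Sen (2022) and Lee and Deb (2026) give conditions under which the evidence and coordinate-wise moments are well approximated. When $n$ and $p$ are proportional the approximation can fail (Qiu, 2023) and must be corrected (Celentano et al., 2023).

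The sparse case with signals near the detection threshold $\sqrt{\log M/n}$ has thus remained open for both steps. Yet this is the case in which inclusion probabilities say more than a selected set does.

We settle both steps for independent groups with correlated covariates inside each group. The critical sample size is $s\log^{3/2}M$. Above it, CAVI finds the global optimum in a polylogarithmic number of sweeps, and the optimum has asymptotically exact marginals. Posterior inclusion probabilities can then be approximated by a deterministic algorithm in nearly linear time. Below it, VB can be overconfident however well it is optimized, although it still estimates $\beta$ at the usual rate.

The main difficulty is that an undecided group has about $\log M$ times the variance of a clearly active one. A direct restricted isometry argument would therefore need $n\gtrsim s\log^3M$. Our main tool is a volume inequality for the global optimum of the non-convex problem (Lemma A.5). It shows that the undecided groups are few, and that they behave like a random subset even though they depend on the design.

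**Notation.** We write $\|\cdot\|$ for the Euclidean and operator norms, $\|u\|_{2,1}=\sum_k\|u_k\|$, and $S_u$ for the set of non-zero groups of $u$. Subscripts index groups. Total variation distance is $d_{\rm TV}$, and $\mathrm{kl}(q\|\gamma)$ is the Kullback–Leibler divergence between Bernoulli laws. The letter $Z$ denotes a standard Gaussian vector.

## 2 Prior and variational family

As in Komodromos et al. (2023), the prior is

$$\Pi=\bigotimes_{k=1}^M\big[(1-w)\delta_0+w\Psi_k\big],\qquad \Psi_k(d\beta_k)=C_k\lambda^{m_k}e^{-\lambda\|\beta_k\|}d\beta_k,\tag{2}$$

with $C_k$ the normalizing constant. Their independent $\mathrm{Beta}(a_0,b_0)$ hyperpriors integrate to $w=a_0/(a_0+b_0)$. We write $\Pi_k(\cdot|Y)$ for the posterior law of $\beta_k$ and $\pi_k=\Pi(\beta_k\ne0|Y)$. The variational family is

$$\mathcal Q=\Big\{\bigotimes_{k=1}^M\big[(1-\gamma_k)\delta_0+\gamma_kN(\mu_k,\Sigma_k)\big]:\gamma_k\in[0,1],\ \mu_k\in\mathbb R^{m_k},\ \Sigma_k\succ0\Big\}.\tag{3}$$

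## 3 Computing the variational posterior

Up to a constant, the evidence lower bound (ELBO) is

$$\mathcal F(Q)=-\tfrac12E_Q\|Y-X\beta\|^2-D_{\rm KL}(Q\|\Pi).\tag{4}$$

Komodromos et al. (2023) maximize a smaller surrogate, in which the slab expectation of $\|\beta_k\|$ is replaced by $(\|\mu_k\|^2+\operatorname{tr}\Sigma_k)^{1/2}$. All our results hold for either objective, and $\mathcal F$ denotes whichever is used. The variational posterior $\tilde\Pi$ is a measurably chosen maximizer of $\mathcal F$ over $\mathcal Q$. Its marginals are $\tilde\Pi_k$ and its parameters are $(\tilde\gamma_k,\tilde\mu_k,\tilde\Sigma_k)$.

A *sweep* of CAVI visits each group once and maximizes $\mathcal F$ exactly over $(\gamma_k,\mu_k,\Sigma_k)$, with the other groups fixed. The order may depend on the data and may change between sweeps. A sweep costs $O(np)$ operations, plus $M$ strongly convex problems of bounded dimension.

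The *group LASSO initialization* takes a minimizer $\beta^L$ of $\frac12\|Y-X\beta\|^2+4\sqrt{\log M}\sum_k\|X_k\beta_k\|$ and sets

$$\gamma_k=1\{\|X_k\beta_k^L\|>\sqrt{\log M}\},\qquad\mu_k=\beta_k^L,\qquad\Sigma_k=(X_k^\top X_k)^{-1}.$$

## 4 Theoretical results for grouped linear regression

### 4.1 Notation and assumptions

Fix $a\in(0,1]$ and $A\ge1$. The data follow (1) with $\beta=\beta_0$, and $X$, $\beta_0$, $\varepsilon$ are independent.

**Assumption (D).** The matrices $X_1,\dots,X_M$ are independent and $m_k\le A$. The rows of $X_k$ are i.i.d. copies of a centred vector $x$ with $\operatorname{Cov}(x)\succeq A^{-1}I$ and $Ee^{\langle v,x\rangle}\le e^{A\|v\|^2}$ for all $v$.

**Assumption (P).** We have $M^{-A}\le w\le M^{-1-a}$, $M^{-A}\le\lambda\le A$ and $n\le M^A$.

**Assumption (S).** There is a fixed set $S_0$ of $s\ge\log^2M$ groups outside which $\beta_0$ vanishes. For $k\in S_0$,

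$$\beta_{0,k}=\bar\beta_k+\sigma_0n^{-1/2}Z_k,$$

where the $\bar\beta_k$ are arbitrary fixed vectors, $\sigma_0\ge0$, and the $Z_k$ are independent standard Gaussian vectors.

The main case is $\sigma_0=0$, which covers **every** fixed $\beta_0$ with at most $s$ non-zero groups. Positive $\sigma_0$ describes random effects. Define

$$\sigma=\min\{\max(\sigma_0,1),\sqrt{\log M}\},\qquad n_*=\frac{s\log^{3/2}M}{\sigma},\qquad\kappa=\sqrt{n_*/n}.$$

Thus $n_*=s\log^{3/2}M$ for fixed signals, and $n_*=s\log M$ once the effects vary on the scale of the detection threshold.

Throughout, (D), (P) and (S) hold and $M$ is sufficiently large. Positive constants $c,C$ may change from line to line. They depend only on $a$, $A$ and, where it appears, the constant $K$ below. Probabilities and expectations are over $(X,\beta_0,\varepsilon)$.

### 4.2 Main results

**Theorem 4.1 (Global convergence).** *Let $K\ge1$ and $n\ge Cn_*$. With probability at least $1-M^{-c}$, the maximizer $\tilde\Pi$ is unique and the following holds. For every $Q^{(0)}\in\mathcal Q$ with $\mathcal F(\tilde\Pi)-\mathcal F(Q^{(0)})\le Ks\log M$ and every choice of update orders, the iterate after $i$ sweeps satisfies*

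$$c\,d_{\rm TV}(Q^{(i)},\tilde\Pi)^2\le\mathcal F(\tilde\Pi)-\mathcal F(Q^{(i)})\le Ks\log M\Big(1+\frac{cn}{s\log^3M}\Big)^{-i}.$$

*The group LASSO initialization meets this condition for a $K$ depending only on $a$ and $A$.*

In particular, $O(\log^3M)$ sweeps bring the iterate within $1/M$ of $\tilde\Pi$ in total variation. The next theorem therefore also applies to the output of the algorithm.

**Theorem 4.2 (Accuracy).** *If $n\ge Cn_*$, then for every $k$,*

$$E\,d_{\rm TV}\big(\tilde\Pi_k,\Pi_k(\cdot|Y)\big)\le C\kappa+M^{-c},\qquad E|\tilde\gamma_k-\pi_k|\le\frac{C\kappa}{\sigma\sqrt{\log M}}+M^{-c}.$$

*Moreover, $\max_kd_{\rm TV}(\tilde\Pi_k,\Pi_k(\cdot|Y))\le C\kappa\sqrt{\log M}+M^{-c}$ with probability at least $1-M^{-c}$.*

The factor $1/(\sigma\sqrt{\log M})$ is the order of the probability that a borderline group is undecided, as part (i) of the next theorem shows. Hence $\kappa$ bounds the relative error.

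**Theorem 4.3 (Overconfidence).** *Suppose that $m_k=1$ for all $k$, the entries of $X$ are standard Gaussian, $\sigma_0\le\sqrt{\log M}$, and*

$$\bar\beta_k=\Big(\frac2n\log\frac{(1-w)\sqrt{2n/\pi}}{w\lambda}\Big)^{1/2},\qquad k\in S_0.$$

*If $n\ge Cs\log M$, then:*

*(i) $P(1/4\le\pi_k\le3/4)\ge c/(\sigma\sqrt{\log M})$ for every $k\in S_0$.*

*(ii) Let $1/\log M\le\eta\le1/4$. With probability at least $1-M^{-c}$, every local maximizer of $\mathcal F$ has at most $Cn/(\eta\log M)^2$ groups in $S_0$ with $\eta\le\gamma_k\le1-\eta$.*

**Corollary 4.4 (Sharp threshold).** *In the setting of Theorem 4.3, let $\mathcal U=\{k\in S_0:1/4\le\pi_k\le3/4\}$ and let $M\to\infty$. Then*

$$\frac{E\sum_{k\in\mathcal U}|\tilde\gamma_k-\pi_k|}{E|\mathcal U|}\to0\ \text{ if }\ \frac n{n_*}\to\infty,\qquad\frac{E\sum_{k\in\mathcal U}\tilde\gamma_k(1-\tilde\gamma_k)}{E|\mathcal U|}\to0\ \text{ if }\ \frac n{n_*}\to0.$$

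*Proof.* Put $N=s/(\sigma\sqrt{\log M})$, so that $E|\mathcal U|\ge cN$. The first numerator is at most $C\kappa N+sM^{-c}$. For any fixed $\eta$, the second is at most $\eta E|\mathcal U|+CN/(\eta\kappa)^2+sM^{-c}$. ∎

The slab of the variational posterior also gives frequentist confidence sets, with no separate debiasing step.

**Corollary 4.5 (Coverage).** *If $M\to\infty$ and $n/n_*\to\infty$, then uniformly in $k$, $\bar\beta$ and $x$,*

$$P\big((\beta_{0,k}-\tilde\mu_k)^\top\tilde\Sigma_k^{-1}(\beta_{0,k}-\tilde\mu_k)\le x\big)-P(\chi^2_{m_k}\le x)\to0.$$

**Remark 1.** Some near-orthogonality between groups is needed for Theorem 4.2. The variational slab has covariance close to $(X_k^\top X_k)^{-1}$. This is the conditional covariance, and it differs from the marginal one when strong groups are correlated.

**Remark 2.** Theorem 4.2 does not come from a small joint divergence. Even for a Gaussian target with normalized precision matrix $G$, the best product approximation has divergence $-\frac12\log\det G$. For $s$ independent Gaussian covariates this is of order $s^2/n$, which diverges in most of our range.

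## 5 Discussion

For independent groups, the standard variational algorithm computes its target, and the target has the correct marginals above a sample size that we determine up to constants. Theorem 4.3 identifies a form of overconfidence that is present without any population correlation and is not caused by poor optimization.

Sharpness is proved for accuracy only. We do not know whether CAVI still finds the global optimum when $s\log M\ll n\ll n_*$. The proofs also assume a known noise variance, bounded group sizes and a Gaussian likelihood. Binomial and Poisson responses, and corrections for correlated groups, remain open.

## Appendix A Proofs

### A.1 Overview and design estimates

We first localize the posterior and all near-optimal elements of $\mathcal Q$. We then study the variational optimum restricted to $S_0$ and show that few groups lie near their thresholds. This lets the separable part of the objective dominate the interactions, which gives Theorem 4.1. A leave-one-group-out argument then gives Theorem 4.2.

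Put

$$\tau=\sqrt{\log M},\qquad N=\frac s{\sigma\tau},\qquad\delta=\tau\sqrt{s/n},\qquad\nu=n^{-1/2}.$$

Then $\kappa^2=\tau^4N/n$, $\delta\le\kappa$ and $\tau^2\le N\le s$. We may assume $\sigma_0\le\tau$: otherwise write $\sigma_0Z_k$ as $\tau Z_k'$ plus an independent Gaussian vector, and condition on the latter. "With high probability" (w.h.p.) means outside an event of probability $M^{-c}$. Sections A.1–A.3 and A.8 need only $\delta$ to be small. The other sections need $\kappa$ to be small.

Let $H_k=X_k^\top X_k$, $U_k=X_kH_k^{-1/2}$ and $\theta_k=H_k^{1/2}\beta_k$. Let $\theta^0,\bar\theta$ correspond to $\beta_0,\bar\beta$, with $\bar\beta=0$ outside $S_0$. Set

$$J=U^\top U-I,\qquad\xi=U^\top\varepsilon,\qquad z=U^\top Y=(I+J)\theta^0+\xi,\qquad\|u\|_\circ=\|u\|+\|u\|_{2,1}/\sqrt s.$$

The diagonal blocks of $J$ vanish, and $\xi_k\sim N(0,I)$ given $X$.

We use two elementary facts. First, if $V\in\mathbb R^d$ satisfies $Ee^{\langle x,V\rangle}\le e^{v\|x\|^2}$ for all $x$, then the identity $e^{t\|V\|^2}=E_Ze^{\sqrt{2t}\langle Z,V\rangle}$ gives

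$$Ee^{t\|V\|^2}\le e^{4tvd},\qquad0\le t\le1/(8v).\tag{A.1}$$

In particular, for a unit vector $y$ independent of $X_k$,

$$Ee^{c\|X_k^\top y\|^2}\le2.\tag{A.2}$$

Second, given weights $1\le\omega_k\le j$, every $u$ is a sum of vectors $u^i$ whose supports have total weight at most $2j$, with

$$\sum_i\|u^i\|\le\|u\|+\sqrt{2/j}\sum_k\sqrt{\omega_k}\|u_k\|.\tag{A.3}$$

To see this, sort the groups by decreasing $\|u_k\|/\sqrt{\omega_k}$ and cut them into blocks of weight between $j$ and $2j$, the last possibly lighter. Bound the ratios in each block by their weighted average over the preceding block (Rauhut and Ward, 2016).

**Lemma A.1.** *The following hold w.h.p.*

*(a) $cnI\preceq H_k\preceq CnI$ for all $k$. Also $\|J_{TT}\|\le C\tau\sqrt{|T|/n}$ if $|T|\le n/\tau^2$, and $\|J_{TT}\|\le C\sqrt{s/n}$ if $|T\setminus S_0|\le2s/\tau^2$. We then call $X$ regular.*

*(b) For all $u,v$, and the block triangular part $L$ of $J$ under any ordering of the groups,*

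$$|u^\top Jv|+|u^\top Lv|\le C\delta\|u\|_\circ\|v\|_\circ,\qquad\|u\|\le2\|Uu\|+C\sqrt{\delta/s}\,\|u\|_{2,1}.\tag{A.4}$$

*If $S_u\subseteq S_0$, then also*

$$|u^\top Jv|\le C\nu\|u\|\big(\sqrt s\|v\|+\tau\|v\|_{2,1}\big).\tag{A.5}$$

*(c) $\sum_ke^{(1+a/2)\|\xi_k\|^2/2}\le M^{1+3a/4}$, $\max_k\|\xi_k\|\le2\tau$ and $\|\theta^0-\bar\theta\|\le C\sqrt s\tau$.*

*Proof.* For $|T|+x\le4n$, the sample covariance of $X_T$ is within $C\sqrt{(|T|+x)/n}$ of its mean with probability $1-2e^{-x}$ (Vershynin, 2018, Theorem 4.6.1). Singletons give the event $\mathcal H$ that the bounds on $H_k$ hold. The mean is block diagonal, so

$$P\big(\mathcal H,\ \|J_{TT}\|>C\sqrt{(|T|+x)/n}\big)\le2e^{-x}.\tag{A.6}$$

Union bounds give (a).

Split $T$ into its first and second halves $T_1,T_2$ in the given ordering. Then $\|L_{TT}\|\le\|J_{TT}\|+\max_i\|L_{T_iT_i}\|$, and iterating gives $\|L_{TT}\|\le C\tau\sqrt{|T|/n}$. Now (A.3) with unit weights and $j=s$ gives the first part of (A.4). The second part follows from $\|u\|^2=\|Uu\|^2-u^\top Ju$. Applying (A.3) to $v$ with $j=s/\tau^2$ gives (A.5).

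For (c), raise the sum to the power $1/(1+5a/8)$. By subadditivity its mean is at most $CM$, and Markov's inequality gives the first bound. The first bound implies the second, and the third is a chi-squared bound. ∎

### A.2 The problem for one group

Let $X$ be regular. The norm $\Lambda_k(\theta_k)=\lambda\|H_k^{-1/2}\theta_k\|$ is $C\nu$-Lipschitz. Put $\Lambda=\sum_k\Lambda_k$. Define the threshold $t_k>0$ and the distance to it by

$$e^{-t_k^2/2}=\frac w{1-w}\,\frac{C_k\lambda^{m_k}(2\pi)^{m_k/2}}{(\det H_k)^{1/2}},\qquad d_k(h)=\big|\|h\|-t_k\big|.$$

By (P), $2(1+a)\tau^2\le t_k^2\le C\tau^2$.

From now on the variational parameters refer to $\theta$. Write $\Sigma_k=B_k^2$ with $B_k\succ0$, and let $b_k=\gamma_k\mu_k$ be the mean of $Q_k$. Up to an additive constant, $-\mathcal F$ equals

$$F(Q)=\sum_kR_k(Q_k)-\langle z,b\rangle+\tfrac12b^\top Jb,$$

where

$$R_k=\gamma_k\log\gamma_k+(1-\gamma_k)\log(1-\gamma_k)+\gamma_k\rho_k(\mu_k,B_k),$$

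$$\rho_k(\mu,B)=\tfrac12\big(t_k^2+\|\mu\|^2+\|B\|_F^2-m_k\big)-\log\det B+\|\Lambda_k(\mu+BZ)\|_{L^1}.$$

For the surrogate, $L^2$ replaces $L^1$. Define

$$g_k(h)=\max_{\mu,B}\{\langle h,\mu\rangle-\rho_k\},\qquad\psi_k(h)=\max_{Q_k}\{\langle h,b_k\rangle-R_k\}=\log(1+e^{g_k(h)}),$$

$$D_k(Q_k;h)=R_k(Q_k)-\langle h,b_k\rangle+\psi_k(h),\qquad D(Q;h)=\sum_kD_k(Q_k;h_k).$$

Let $(\mu_k(h),B_k(h))$ attain the first maximum and $Q_k[h]$ the second. The inclusion probability $\gamma_k(h)$ of $Q_k[h]$ has log-odds $g_k(h)$. We write $\nabla\psi(h)=(\nabla\psi_k(h_k))_k$.

If $\gamma$ has log-odds $g$, $q\in[0,1]$, $y=|q-\gamma|$ and $t\ge0$, then

$$\mathrm{kl}(q\|\gamma)\ge y^2\max\Big\{2,\ |g|,\ \frac1{2(q+\gamma)}\Big\},\qquad ty\le\mathrm{kl}(q\|\gamma)+t^2e^t\gamma(1-\gamma).\tag{A.7}$$

The bound with $|g|$ follows from Hoeffding (1963, Theorem 1), and the other two lower bounds from $\partial_q^2\mathrm{kl}=1/(q(1-q))$. The last inequality is the Donsker–Varadhan inequality combined with $e^x\le1+x+x^2e^{|x|}$.

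**Lemma A.2.** *Write $d=d_k(h)$.*

*(a) The maximizers are unique, $(\mu_k(h),B_k(h))=(h,I)+O(\nu)$, and $g_k(h)=\frac12(\|h\|^2-t_k^2)-\Lambda_k(h)+O(\nu)$.*

*(b) $\gamma_k(h)(1-\gamma_k(h))\le Ce^{-\tau d/4}$ and $(1-\gamma_k(h))\|\mu_k(h)\|\le C\tau$. If $d\ge1$, then $\|\mu_k(h)\|^2\le C(1+\tau/d)|g_k(h)|$.*

*(c) $\psi_k$ is strictly convex. Its gradient $\gamma_k(h)\mu_k(h)$ is $C\tau^2$-Lipschitz, and $\|\nabla\psi_k(h)-h\|\le C\tau$.*

*(d) For every $Q_k$,*

$$D_k(Q_k;h)\ge\mathrm{kl}(\gamma_k\|\gamma_k(h))+\tfrac12\gamma_k\big(\|\mu_k-\mu_k(h)\|^2+\|B_k-B_k(h)\|_F^2\big).$$

*Consequently the squared Hellinger distance between $Q_k$ and $Q_k[h]$ is at most $CD_k$, and $\|b_k-\nabla\psi_k(h)\|^2\le C\tau^2(\gamma_k+\gamma_k(h))D_k$.*

*Proof.* The function $\rho_k$ is 1-strongly convex. Its last term is convex and $C\nu$-Lipschitz, and without that term the maximizer is $(h,I)$. This gives (a) and the first claim of (d). By (a),

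$$\operatorname{sign}(\|h\|-t_k)\,g_k(h)\ge\tfrac14d(\|h\|+t_k)-C,$$

which gives (b).

Strong convexity makes $\nabla g_k=\mu_k(\cdot)$ 1-Lipschitz. This map is injective, because $\mu_k(h)$ determines $B_k(h)$ and $h=\nabla_\mu\rho_k$ at the maximizer. So $g_k$, and hence $\psi_k$, is strictly convex. Almost everywhere $\nabla^2\psi_k=\gamma\nabla^2g_k+\gamma(1-\gamma)\mu\mu^\top$, and (c) follows from (b).

The Hellinger bound holds because $B_k(h)$ is close to $I$. Finally, write

$$b_k-\nabla\psi_k(h)=\gamma_k(\mu_k-\mu_k(h))+(\gamma_k-\gamma_k(h))\mu_k(h).\tag{A.8}$$

The first term has squared norm at most $2\gamma_kD_k$. For the second, use the third lower bound in (A.7) if $\|h\|\le t_k+1$. Otherwise $\gamma_k(h)\ge1/2$, and we use (b) and the bound with $|g|$. ∎

The exact counterpart of $Q_k[h]$ is the law $P_k[h]$ obtained by tilting the prior of $\theta_k$ by $e^{\langle h,\theta_k\rangle-\|\theta_k\|^2/2}$. We mark its quantities by hats. Its log-odds are

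$$\hat g_k(h)=\tfrac12(\|h\|^2-t_k^2)+\log Ee^{-\Lambda_k(h+Z)}=g_k(h)+O(\nu).$$

Its slab has density proportional to $e^{-\|\theta_k-h\|^2/2-\Lambda_k(\theta_k)}$ and mean $\hat\mu_k(h)=\nabla\hat g_k(h)=h+O(\nu)$. The Brascamp–Lieb inequality gives $\nabla^2\hat g_k\preceq I$, so the centred slab is sub-Gaussian with variance proxy 1. Parts (b) and (c) therefore hold with hats. Also $\|\nabla\hat\psi_k-\nabla\psi_k\|\le C\nu\tau$, and Pinsker's inequality together with (c) gives

$$d_{\rm TV}(P_k[h],Q_k[h])\le C\nu,\qquad d_{\rm TV}(P_k[h],P_k[h'])\le C\tau\|h-h'\|.\tag{A.9}$$

By (c), $\nabla\psi_k$ is a homeomorphism with inverse $\nabla\psi_k^*$, where $\psi_k^*$ is the convex conjugate. The minimum of $R_k$ at a given mean $b_k$ is $\psi_k^*(b_k)\ge\frac12\|b_k\|^2+\Lambda_k(b_k)-\log2$. Hence $F$ attains its minimum. A CAVI update replaces $Q_k$ by $Q_k[(z-Jb)_k]$. For any $b'$ and $h=z-Jb'$, expanding the square gives

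$$F(Q)=D(Q;h)+\tfrac12(b-b')^\top J(b-b')+\text{a term not depending on }Q.\tag{A.10}$$

### A.3 Localization

The first lemma adapts arguments of Castillo et al. (2015) and Ray and Szabó (2022).

**Lemma A.3.** *The following hold w.h.p.*

*(a) $\int\exp(c\|U(\theta-\theta^0)\|^2+c\tau^2|S_\theta|)\,d\Pi(\theta|Y)\le e^{Cs\tau^2}$.*

*(b) The group LASSO initialization has objective at least $\max\mathcal F-Cs\tau^2$.*

*(c) If $\mathcal F(Q)\ge\max\mathcal F-Ks\tau^2$, then $\sum_k\gamma_k\le Cs$ and $\|b-\theta^0\|_\circ\le C\sqrt s\tau$.*

*Proof.* Put $\Delta=\theta-\theta^0$, $\ell=\langle\varepsilon,U\Delta\rangle-\frac12\|U\Delta\|^2$ and $Z_*=(1-w)^Me^{-\Lambda(\theta^0)}$. Normalize $\mathcal F$ so that its likelihood term is $E_Q\ell$.

Let $\chi_S$ be the squared norm of the projection of $\varepsilon$ on the columns of $U_{S\cup S_0}$. For $0<\epsilon<1$,

$$\ell\le\frac{\chi_{S_\theta}}{2-2\epsilon}-\frac\epsilon2\|U\Delta\|^2.$$

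By (A.4) and $\Lambda\asymp\lambda\nu\|\cdot\|_{2,1}$,

$$\Lambda(\theta^0)-\Lambda(\theta)\le2\Lambda(\Delta_{S_0})-\Lambda(\Delta)\le\|U\Delta\|-\tfrac12\Lambda(\Delta).$$

Integrating $e^{-\Lambda(\Delta)/2}$ against the slab constants costs at most $2^A$ per group. Therefore

$$\int e^{\ell+\epsilon\|U\Delta\|^2/4+a\tau^2|S_\theta|/4}\,d\Pi\le CZ_*\sum_SM^{-(1+a/2)|S|}e^{\chi_S/(2-2\epsilon)}.$$

Choose $\epsilon$ so that $\alpha=(1-\epsilon)^2$ satisfies $\alpha(1+a/2)>1$. By subadditivity, the $\alpha$-th power of the sum has mean at most $2C^s$. So the sum is at most $e^{s\tau^2}$ w.h.p.

Suppose $\theta'$ is supported on a set $T$ of at most $Cs$ groups and $\|\theta'-\theta^0\|\le C\sqrt s\tau$. Take $\gamma=1_T$, $\mu=\theta'$ and $B_k=I$. By Lemma A.1, this $Q$ has $\mathcal F(Q)\ge\log Z_*-Cs\tau^2$. The choice $\theta'=\theta^0$ shows that $\max\mathcal F$ and $\log\int e^\ell d\Pi$ both equal $\log Z_*+O(s\tau^2)$. This proves (a).

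The error $\Delta$ of the group LASSO satisfies the basic inequality $\frac12\|U\Delta\|^2\le6\tau\|\Delta_{S_0}\|_{2,1}-2\tau\|\Delta_{S_0^c}\|_{2,1}$. With (A.4) this gives $\|\Delta\|\le C\sqrt s\tau$. Thresholding at $\tau$ produces a $\theta'$ as above, which proves (b).

In (c), $D_{\rm KL}(Q\|\Pi(\cdot|Y))\le\log\int e^\ell d\Pi-\mathcal F(Q)\le Cs\tau^2$. The Donsker–Varadhan inequality and (a) give

$$\|U(b-\theta^0)\|^2+\sum_k\gamma_k(1-\gamma_k)\|\mu_k\|^2+\tau^2\sum_k\gamma_k\le Cs\tau^2.$$

So $T=S_0\cup\{k:\gamma_k>1/2\}$ has at most $Cs$ elements, and $\|b_{T^c}\|_{2,1}\le Cs\tau$ by Cauchy–Schwarz. Thus $\|b-\theta^0\|_{2,1}\le C\sqrt s\|b-\theta^0\|+Cs\tau$, and (A.4) finishes the proof. ∎

Let $\Pi^0$ be the posterior conditioned on $S_\theta\subseteq S_0$. It does not depend on the design matrices outside $S_0$.

**Lemma A.4.** *W.h.p., $d_{\rm TV}(\Pi(\cdot|Y),\Pi^0)\le M^{-c}$.*

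*Proof.* Put $v=U_{S_0}(\theta-\theta^0)_{S_0}$. By Lemmas A.1 and A.3, the set $\mathcal B=\{|S_\theta|\le Cs,\ \|v\|^2\le Cs\tau^2\}$ has posterior mass at least $1-1/M$.

Adding a set $T\subseteq S_0^c$ of at most $Cs$ groups raises the log-likelihood by at most $\sum_{k\in T}\|\xi_k-U_k^\top v\|^2/(2-C\delta)$. Each term is at most the larger of $(1+a/2)\|\xi_k\|^2/2$ and $C\|X_k^\top v\|^2/n$. Set

$$x_k=2we^{(1+a/2)\|\xi_k\|^2/2},\qquad y_k=2we^{C\|X_k^\top v\|^2/n}.$$

Summing over non-empty $T$,

$$\Pi(\mathcal B,\ S_\theta\not\subseteq S_0|Y)\le\int_{\|v\|^2\le Cs\tau^2}\Big[\prod_{k\notin S_0}(1+x_k)\prod_{k\notin S_0}(1+y_k)-1\Big]d\Pi^0.$$

The first product is at most $1+CM^{-a/4}$ by Lemma A.1(c). By (A.2) and independence, the second has mean at most $(1+4w)^M\le1+CM^{-a}$ over $X_{S_0^c}$, for each such $v$. Fubini's theorem and Markov's inequality conclude. ∎

### A.4 Distances to the threshold at the optimum

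Let $Q^\circ$ minimize $F$ subject to $\gamma_k=0$ outside $S_0$. Let $b^\circ$ be its mean and $h^\circ=z-Jb^\circ$. The minimal value is concave in $z_{S_0}$, and the minimizer is unique wherever that function is differentiable, hence almost surely.

On $S_0$ we have $Q_k^\circ=Q_k[h_k^\circ]$ and $h^\circ-\theta^0=\xi-J(b^\circ-\theta^0)$. Since $\|b_k^\circ-h_k^\circ\|\le C\tau$ and $\|J_{S_0S_0}\|\le1/2$, w.h.p.

$$\|b^\circ-\theta^0\|\le C\sqrt s\tau.\tag{A.11}$$

The next lemma uses a contact-set argument of Alexandrov–Bakelman–Pucci type. It needs no convexity of $F$.

**Lemma A.5 (Volume inequality).** *Fix a regular $X$, a set $T\subseteq S_0$ and $z_{S_0\setminus T}$. For every Borel set $E$,*

$$\operatorname{Leb}\{z_T:h_T^\circ\in E\}\le\operatorname{Leb}(E).$$

*Proof.* Let $f(x)=\sum_{k\in T}\psi_k^*(x_k)+\frac12x^\top J_{TT}x$. Minimizing over the other groups shows that $b_T^\circ$ minimizes $f(x)-\Phi(x)-\langle z_T,x\rangle$. Here $\Phi$ is a supremum of affine functions, so it is convex, and it does not depend on $z_T$. Since $\|J_{S_0S_0}\|\le1/2$, the function $\Phi$ is finite and $f-\Phi$ grows at least quadratically.

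Let $\Gamma$ be the convex envelope of $f-\Phi$, and put

$$\mathcal C=\{x:\Gamma(x)=f(x)-\Phi(x),\ \nabla\psi^*(x)\in E\}.$$

If $h_T^\circ\in E$, then $b_T^\circ\in\mathcal C$ and $z_T\in\partial\Gamma(b_T^\circ)$. The Monge–Ampère measure of a sum of finite convex functions dominates the sum of their Monge–Ampère measures (Figalli, 2017, Chapter 2). Hence

$$\operatorname{Leb}\{z_T:h_T^\circ\in E\}\le\operatorname{Leb}(\partial\Gamma(\mathcal C))\le\operatorname{Leb}(\partial(\Gamma+\Phi)(\mathcal C)).$$

Now $\Gamma+\Phi\le f$, with equality on $\mathcal C$. So if $x\in\mathcal C$ and $y\in\partial(\Gamma+\Phi)(x)$, then $x$ minimizes $f-\langle y,\cdot\rangle$. It follows that

$$y=\mathcal T(h):=h+J_{TT}\nabla\psi(h),\qquad h=\nabla\psi^*(x)\in E.$$

The map $\mathcal T$ is Lipschitz. By the area formula, it suffices to show $0\le\det\mathcal T'(h)\le1$ at those such $h$ where $V=\nabla^2\psi(h)$ exists.

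Expanding $f-\langle y,\cdot\rangle$ along the curves $t\mapsto\nabla\psi(h+tv)$ gives $V+VJ_{TT}V\succeq0$. Hence $I+V^{1/2}J_{TT}V^{1/2}\succeq0$. The trace of this matrix equals its dimension, because $V$ is block diagonal and the diagonal blocks of $J$ vanish. Its determinant is $\det\mathcal T'(h)$, and it lies in $[0,1]$ by the arithmetic–geometric mean inequality. ∎

For $k\in S_0$ define the weight $\omega_k=1+\tau\min\{d_k(h_k^\circ),\sigma\}$. Note that $\omega_k\le2N$.

**Lemma A.6.** *W.h.p., for all $t\ge1$ and all $T\subseteq S_0$,*

$$\#\{k\in S_0:\omega_k\le t\}\le CtN,\qquad\|J_{TT}\|^2\le\frac Cn\Big(N+\sum_{k\in T}\omega_k\Big).$$

*In particular, $\sum_{k\in S_0}e^{-\omega_k/16}\le CN$.*

*Proof.* Work on $S_0$ and condition on a regular $X$. The vector $\zeta=z-(I+J)\bar\theta$ is centred Gaussian, with covariance between $c\sigma^2I$ and $C\sigma^2I$. We have $h^\circ-\bar\theta=\zeta-y$, where $y=J(b^\circ-\bar\theta)$. By (A.11) and Lemma A.1, w.h.p.

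$$\|y\|^2/\sigma^2\le Cs^2\tau^2/(n\sigma^2)=C\kappa^2N\le N.$$

Let $d=\sum_{k\in T}m_k$, and let $\bar\zeta$ be the conditional mean of $\zeta_T$ given $\zeta_{S_0\setminus T}$. For a small $c_1$, the conditional density of $\zeta_T$ is at most

$$(C/\sigma)^d\exp\{(2c_1\|\bar\zeta\|^2-c_1\|\zeta_T\|^2)/\sigma^2\},$$

and $Ee^{2c_1\|\bar\zeta\|^2/\sigma^2}\le C^d$. Also $\|\zeta_T\|^2+\|y\|^2\ge\frac12\|h_T^\circ-\bar\theta_T\|^2$. For any non-increasing $f\ge0$, Lemma A.5 therefore gives

$$\begin{aligned}E\Big[e^{-c_1\|y\|^2/\sigma^2}\prod_{k\in T}f(\omega_k)\,\Big|\,X\Big]&\le\prod_{k\in T}\frac C{\sigma^{m_k}}\int f\big(1+\tau\min\{d_k(h),\sigma\}\big)e^{-c_1\|h-\bar\theta_k\|^2/(2\sigma^2)}dh\\&\le\Big(\frac C{\sigma\tau}\int_1^\infty f\Big)^{|T|}.\end{aligned}\tag{A.12}$$

The last step uses polar coordinates. The Gaussian factor integrates to at most $C\sigma^{m_k-1}$ over any sphere, since a sphere meets a ball of radius $R$ in area at most $CR^{m_k-1}$. The region $d_k>\sigma$ is handled by $f(1+\sigma\tau)\le(\sigma\tau)^{-1}\int_1^\infty f$.

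Take $f=1_{[1,t]}$ and sum (A.12) over $T$. The products sum to $2^{\#\{\omega_k\le t\}}$, and the bounds sum to at most $e^{CtN}$. Markov's inequality and a union bound over dyadic $t$ give the first claim, since $N\ge\log M$.

Next, (A.6) gives $E[e^{cn\|J_{TT}\|^2};X\text{ regular}]\le C^{|T|}$. Take $f(x)=e^{-x}$ in (A.12), multiply by $e^{cn\|J_{TT}\|^2}$, integrate over $X$ and sum over $T$:

$$E\Big[e^{-c_1\|y\|^2/\sigma^2}\sum_{T\subseteq S_0}e^{cn\|J_{TT}\|^2-\sum_{k\in T}\omega_k};\ X\text{ regular}\Big]\le e^{CN}.$$

Markov's inequality gives the second claim. ∎

### A.5 Control of the interactions

Say that a vector $u$ supported on $S_0$ has *cost at most $r$* if $u=u'+u''$, with

$$\|u'\|^2\le C(\tau/\sigma)r,\qquad\|u_k''\|\le C\tau|q_k-p_k|,\qquad\sum_k\mathrm{kl}(q_k\|p_k)\le r,$$

for some $q_k,p_k\in[0,1]$ satisfying $p_k(1-p_k)\le Ce^{-\omega_k/4}$.

Call $k\in S_0$ *near* if $d_k(h_k^\circ)\le2\sigma$, and *far* otherwise. Suppose $\|h_k-h_k^\circ\|\le1/\tau$ for all $k \in S_0$. By Lemma A.2, near groups have $\|\mu_k(h_k)\|\le C\tau$, and far groups have $\|\mu_k(h_k)\|^2\le C(\tau/\sigma)|g_k(h_k)|$. Put the second term of (A.8) in $u''$ for near groups, and everything else in $u'$. Then (A.7) and Lemma A.2(d) show that, for every $Q$,

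$$(b-\nabla\psi(h))_{S_0}\text{ has cost at most }\sum_{k\in S_0}D_k(Q_k;h_k).\tag{A.13}$$

**Lemma A.7.** *W.h.p., every $u$ of cost at most $r$ satisfies $\|u\|^2\le C\tau^2r$ and $|u^\top Ju|\le C\kappa r$. If $r\le N$, then also $\|(Ju)_k\|\le C\kappa\sqrt r/\tau$ for all $k\in S_0$.*

*Proof.* Put $y_k=|q_k-p_k|$. By (A.7), $\|y\|^2\le r$, which gives the first bound. Since $\|J_{S_0S_0}\|\,\|u'\|\le C\kappa\sqrt r/\tau$, all terms involving $u'$ have the required size.

For $u''$, apply the last inequality of (A.7) with $t\omega_k$ in place of $t$, where $t=\frac18\min\{1,\sqrt{r/N}\}$. By Lemma A.6, $t\sum_k\omega_ky_k\le r+Ct^2N$. Hence

$$\sum_k\omega_ky_k\le C(r+\sqrt{rN}).$$

If $r>N$, splitting the sum at $\omega_k=\sqrt{r/N}$ gives $\|y\|^2\le\sum_ky_k\le C\sqrt{rN}$. Cauchy–Schwarz then gives $(\sum_k\sqrt{\omega_k}y_k)^2\le Cr\sqrt{rN}$. So with $j=2\max\{N,r\}$, whether or not $r>N$,

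$$\Big(\|y\|+j^{-1/2}\sum_k\sqrt{\omega_k}y_k\Big)^2\le Cr\sqrt{N/j}.$$

Decompose $u''$ by (A.3). By Lemma A.6, $J$ has norm at most $C\sqrt{j/n}$ on the union of any two supports. Thus

$$|u''^\top Ju''|\le C\sqrt{j/n}\;\tau^2r\sqrt{N/j}=C\kappa r.$$

If $r\le N$, pairing each support with $\{k\}$ gives $\|(Ju'')_k\|\le C\sqrt{N/n}\,\tau\sqrt r=C\kappa\sqrt r/\tau$. ∎

**Lemma A.8.** *W.h.p., every $h$ with $\max_k\|h_k-h_k^\circ\|\le1/\tau$ satisfies $\sum_{k\notin S_0}e^{g_k(h_k)}\le M^{-a/8}$. For every such $h$ and every $Q$ as in Lemma A.3(c), the vector $u=b-\nabla\psi(h)$ satisfies*

$$|u^\top Ju|\le\tfrac12D(Q;h),\qquad\|u\|_\circ^2\le C\tau^2D(Q;h).$$

*Proof.* For $k\notin S_0$ we have $h_k^\circ=\xi_k-U_k^\top U(b^\circ-\theta^0)$, and $U(b^\circ-\theta^0)$ is independent of $X_k$. By (A.2) and (A.11), w.h.p. $\|h_k^\circ-\xi_k\|\le C\delta\tau$ for all these $k$. Lemmas A.1(c) and A.2(a) give

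$$\sum_{k\notin S_0}e^{g_k(h_k)}\le CM^{-a/4+C\delta^2}\le M^{-a/8}.$$

In particular, $|g_k(h_k)|\ge a\tau^2/8$ and $\|\mu_k(h_k)\|\le C\tau$ outside $S_0$.

Write $D=D(Q;h)$ and $u=u^0+v$, with $u^0$ supported on $S_0$ and $v$ outside it. By (A.7) and (A.8), $\|v\|^2\le CD$. Apply the last inequality of (A.7) with $t=\frac a{16}\tau^2\min\{1,\sqrt D\}$ to get

$$\sum_{k\notin S_0}|\gamma_k-\gamma_k(h_k)|\le C(D+\sqrt D)/\tau^2.$$

So $\sum_{k\notin S_0}\gamma_k\le C(1+D)/\tau^2$. Then (A.8) and Cauchy–Schwarz give $\|v\|_{2,1}\le C(D+\sqrt D)/\tau$.

Lemma A.3(c) and (A.11) give $\|u\|_\circ\le C\sqrt s\tau$, and in particular $\|v\|_{2,1}\le Cs\tau$. The two bounds on $\|v\|_{2,1}$ imply $\|v\|_\circ^2\le CD$. Hence $|v^\top Jv|\le C\delta D$ by (A.4).

By (A.13) and Lemma A.7, $|u^{0\top}Ju^0|\le C\kappa D$ and $\|u^0\|\le C\tau\min\{\sqrt D,\sqrt s\}$. Finally, (A.5) gives

$$|u^{0\top}Jv|\le C\nu\|u^0\|(\sqrt{sD}+D)\le C\delta D.$$

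Both claims follow for small $\kappa$. ∎

### A.6 Proof of Theorem 4.1

Let $\tilde Q$ be any minimizer of $F$, with mean $\tilde b$, and put $\tilde h=z-J\tilde b$. Apply (A.10) with $b'=b^\circ$ to the inequality $F(\tilde Q)\le F(Q^\circ)$:

$$D(\tilde Q;h^\circ)+\tfrac12(\tilde b-b^\circ)^\top J(\tilde b-b^\circ)\le D(Q^\circ;h^\circ)=\sum_{k\notin S_0}\psi_k(h_k^\circ)\le M^{-a/8}.$$

Since $\|\nabla\psi(h^\circ)-b^\circ\|_\circ\le M^{-c}$, Lemma A.8 and (A.4) give $D(\tilde Q;h^\circ)\le M^{-c}$ and $\|\tilde b-b^\circ\|_\circ\le M^{-c}$. By (A.4) and the Hellinger bound in Lemma A.2(d),

$$\max_k\|\tilde h_k-h_k^\circ\|\le M^{-c},\qquad d_{\rm TV}(\tilde Q,Q^\circ)\le M^{-c}.\tag{A.14}$$

Lemma A.8 thus applies at $\tilde h$. Since $\tilde Q_k=Q_k[\tilde h_k]$, (A.10) gives, for every $Q$ within $Ks\tau^2$ of the optimum,

$$\tfrac34D(Q;\tilde h)\le F(Q)-F(\tilde Q)\le\tfrac54D(Q;\tilde h).\tag{A.15}$$

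With Lemma A.2(d), this proves uniqueness and the total variation bound.

Let one sweep take such a $Q$ to $Q^+$, and let $h_k^+$ be the value of $(z-Jb)_k$ when group $k$ is updated. Then $Q_k^+=Q_k[h_k^+]$, and the total decrease is

$$D':=F(Q)-F(Q^+)=D(Q;h^+).$$

By Lemma A.3(c), both iterates have expected model size at most $Cs$. Lemma A.2(d) and Cauchy–Schwarz therefore give $\|b^+-b\|_\circ^2\le C\tau^2D'$.

Put $u=b^+-\tilde b$ and $D=D(Q^+;\tilde h)$. For the triangular part $L$ determined by the update order, $h^+-\tilde h=-Ju+L(b^+-b)$. By Lemma A.8 and (A.4),

$$D\le D+D(\tilde Q;h^+)=\langle h^+-\tilde h,u\rangle\le\tfrac12D+C\delta\tau^2\sqrt{DD'}.$$

So $D\le C\delta^2\tau^4D'$. By (A.15),

$$F(Q^+)-F(\tilde Q)\le\frac{Cs\log^3M}n\big(F(Q)-F(Q^+)\big).$$

Rearranging and iterating gives the stated rate. Lemma A.3(b) covers the initialization. ∎

### A.7 Proofs of Theorem 4.2 and Corollary 4.5

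By Lemma A.4 and (A.14), it suffices to compare $\Pi^0$ with $Q^\circ$. We restrict all vectors and matrices to $S_0$, fix $k\in S_0$, and write $-k$ for $S_0\setminus\{k\}$. We use the cavity method of spin glass theory; see Sáenz and Sur (2026) for its use in Bayesian regression.

The *reduced problem* has response $Y-X_k\beta_{0,k}$ and groups $-k$. Let $\mathsf E_k$ denote expectation under its posterior. Let $Q^{(k)}$ be its variational optimum, with mean $b^{(k)}$. Both are functions of $(X_{-k},\beta_{0,-k},\xi_{-k})$, and so are independent of $X_k$. As in (A.11), $\|b^{(k)}-\theta_{-k}^0\|\le C\sqrt s\tau$. Define

$$h^c=z_k-J_{k,-k}b^{(k)}=\theta_k^0+\xi_k-J_{k,-k}(b^{(k)}-\theta_{-k}^0).$$

By (A.2), w.h.p. $\|h^c-\theta_k^0\|\le C\tau$ simultaneously for all $k$.

**Step 1: the two variational optima are close.** Put $u=b^{(k)}-b_{-k}^\circ$, extended by zero, so that $h_k^\circ-h^c=(Ju)_k$. Let $r=\sum_{l\ne k}D_l(Q_l^{(k)};h_l^\circ)$ and $\eta=\|\theta_k^0-b_k^\circ\|$. Comparing $Q^{(k)}$ with $Q_{-k}^\circ$ in the reduced objective gives

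$$r+\tfrac12u^\top Ju+\langle\theta_k^0-b_k^\circ,(Ju)_k\rangle\le0.$$

By (A.13) and Lemma A.7, $r\le2\eta\|(Ju)_k\|$.

The crude bound $\|(Ju)_k\|\le\|J\|\|u\|\le C\delta\sqrt r$ yields $\sqrt r\le C\delta\eta$. Since $\eta\le C\tau+\|(Ju)_k\|\le C\tau+C\delta^2\eta$, we obtain $\eta\le C\tau$ and $r\le N$. The last bound of Lemma A.7 now gives $\sqrt r\le C\kappa$. Therefore

$$\|h_k^\circ-h^c\|\le C\kappa^2/\tau,\qquad\|b^{(k)}-b_{-k}^\circ\|\le C\tau.\tag{A.16}$$

**Step 2: the reduced posterior concentrates.** We claim that

$$\mathsf E_k\exp\big(c\|\theta-b^{(k)}\|^2/\tau^2\big)\le e^{CN}.\tag{A.17}$$

Let $P=\bigotimes_{l\ne k}P_l[h_l^\circ]$, and now put $u=\theta-E_P\theta$. We have $\|E_P\theta-b_{-k}^\circ\|\le C\sqrt s\nu\tau$. The reduced posterior has $P$-density proportional to $\exp(-\frac12u^\top Ju+\langle x,u\rangle)$, where

$$x=-J_{-k,-k}(E_P\theta-b_{-k}^\circ)-J_{-k,k}(\theta_k^0-b_k^\circ),\qquad\|x\|\le C\delta.$$

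The exponent has $P$-mean zero, so the normalizing constant is at least 1. Also $\langle x,u\rangle\le c\|u\|^2/\tau^2+CN$. It therefore suffices to prove

$$E_P\exp\big(-\tfrac12u^\top Ju+c\|u\|^2/\tau^2\big)\le e^{CN}.$$

Let $I_l=1\{\theta_l\ne0\}$, and evaluate all hatted quantities at $h_l^\circ$. Put $u_l''=(I_l-\hat\gamma_l)\hat\mu_l$ for near groups, $u_l''=0$ for far groups, and $u'=u-u''$. Then $u''$ has cost at most $r=\sum_{l\text{ near}}\mathrm{kl}(I_l\|\hat\gamma_l)$. By Lemma A.6,

$$E_Pe^{r/2}=\prod_{l\text{ near}}\big(\sqrt{\hat\gamma_l}+\sqrt{1-\hat\gamma_l}\big)\le e^{CN}.$$

Condition on the indicators of the near groups. The $u_l'$ are then independent and centred, and they satisfy the hypothesis of (A.1) with $v=C\tau/\sigma$. For far groups this uses $Ee^{t(I_l-\hat\gamma_l)}\le e^{t^2/(4|\hat g_l|)}$, the dual form of (A.7). Conditionally,

$$\log Ee^{6c\|u'\|^2/\tau^2}\le CN,\qquad\log Ee^{-3u'^\top Ju''}\le9v\|J\|^2\|u''\|^2\le C\kappa^2r,$$

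$$\log Ee^{-\frac32u'^\top Ju'}\le\log Ee^{36v\|J\|^2\|u'\|^2}\le Cv^2\|J\|^2s\le C\kappa^2N.$$

The last line uses decoupling, as in Rudelson and Vershynin (2013). The form $u'^\top Ju'$ is the average of $4u_T'^\top J_{TT^c}u_{T^c}'$ over all subsets $T$. Apply Jensen's inequality, integrate out $u_T'$, and use (A.1), noting that $v\|J\|\le C\delta$.

By Lemma A.7, the terms involving only $u''$ contribute at most $C(\kappa+c)r$. Hölder's inequality then bounds the conditional expectation by $e^{CN+r/2}$ for small $c$ and $\kappa$. This proves (A.17).

**Step 3: the field acting on group $k$ fluctuates little.** Put

$$V=U_{-k}(\theta-b^{(k)}),\qquad G=-U_k^\top V,\qquad W=c\|X_k^\top V\|/\|V\|,\qquad x_k=1+\log\mathsf E_ke^{W^2},$$

with $W=0$ if $V=0$. By (A.2) and Fubini's theorem, $Ee^{x_k}\le2e$. Hence w.h.p. $x_k\le3\tau^2$ for all $k$. We have

$$\|G\|\le C\nu W\|V\|,\qquad\|G\|\le C\nu\sqrt s\|V\|,\qquad\mathsf E_ke^{c\|V\|^2/\tau^2}\le e^{CN}.$$

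For any fixed $C_1$, we claim that

$$\mathcal E:=\log\mathsf E_ke^{C_1\tau\|G\|+\|G\|^2}\le C\epsilon_k,\qquad\epsilon_k=\kappa\sqrt{x_k}+\kappa^2x_k.\tag{A.18}$$

With $t=\kappa/\sqrt{x_k}$, Young's inequality gives

$$2C_1\tau\|G\|\le\frac t2W^2+\frac{C\kappa\sqrt{x_k}}N\cdot\frac{\|V\|^2}{\tau^2}.$$

Both coefficients are small, so Cauchy–Schwarz and Jensen's inequality give $\log\mathsf E_ke^{2C_1\tau\|G\|}\le C\kappa\sqrt{x_k}$.

For the quadratic term, use the first bound on $G$ where $\|V\|^2\le C's\tau^2$, and the second elsewhere. For large $C'$ and small $c'$, this gives $\mathsf E_ke^{c'\|G\|^2/\delta^2}\le e^{x_k}+1$. Jensen's inequality yields $\log\mathsf E_ke^{2\|G\|^2}\le C\delta^2x_k$. One more use of Cauchy–Schwarz proves (A.18).

**Step 4: comparison of the marginals.** Under $\Pi^0$, the conditional law of $\theta_k$ given $\theta_{-k}$ is $P_k[h^c+G]$. The law of $\theta_{-k}$ is the reduced posterior tilted by $e^\varphi$, where

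$$\varphi=\hat\psi_k(h^c+G)-\hat\psi_k(h^c)-\langle\theta_k^0,G\rangle,\qquad|\varphi|\le C\tau\|G\|+\tfrac12\|G\|^2.$$

Any $f$ with $|f|\le C_1\tau\|G\|+\|G\|^2$ satisfies $|\log\mathsf E_ke^f|\le\mathcal E$, by Jensen's inequality. So the tilt changes the law by at most $e^{2\mathcal E}-1$ in total variation. Also $C_1\tau\,\mathsf E_k\|G\|\le\mathcal E$. By (A.9), (A.16) and (A.18),

$$d_{\rm TV}(\Pi_k^0,Q_k^\circ)\le C\min\{1,\epsilon_k\}\le C\kappa\sqrt{x_k}.$$

This proves both total variation claims.

Let $\pi_k^0=\Pi^0(\theta_k\ne0)$, and let $C_2$ be a large constant. If $\|h^c\|\le C_2\tau$, then $\|\theta_k^0\|\le C\tau$, and

$$\frac{\pi_k^0}{1-\pi_k^0}=\frac{\mathsf E_ke^{\hat g_k(h^c+G)-\langle\theta_k^0,G\rangle}}{\mathsf E_ke^{-\langle\theta_k^0,G\rangle}}.$$

So the log-odds of $\pi_k^0$ are within $2\mathcal E$ of $\hat g_k(h^c)$. By (A.16), those of $\gamma_k^\circ$ are within $C\kappa$ of it.

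If $\|h^c\|>C_2\tau$, then $1-\hat\gamma_k(h^c+G)\le M^{-1}e^{\|G\|^2/2}$. Hence $1-\pi_k^0\le M^{-1}e^{2\mathcal E}\le M^{-1/2}$, and likewise $1-\gamma_k^\circ\le M^{-1/2}$. In both cases, Lemma A.2(b) gives

$$|\pi_k^0-\gamma_k^\circ|\le C\epsilon_ke^{C\epsilon_k}e^{-\tau d_k(h^c)/4}+M^{-1/2}.$$

Condition on a regular $X$ and on $(\beta_{0,-k},\xi_{-k})$. Then $\epsilon_k$ is fixed, and $h^c$ is Gaussian with covariance between $c\sigma^2I$ and $C\sigma^2I$. As in (A.12), the conditional mean of $e^{-\tau d_k(h^c)/4}$ is at most $C/(\sigma\tau)$. Finally, $E[\epsilon_ke^{C\epsilon_k}]\le C\kappa$ because $Ee^{x_k}\le2e$. The exceptional events contribute $M^{-c}$, and Theorem 4.2 follows.

For Corollary 4.5, (A.2) gives $h^c=\theta_k^0+\xi_k+O_P(\delta)$ if $k\in S_0$, and $h_k^\circ=\xi_k+O_P(\delta)$ otherwise. By (A.14), (A.16) and Lemma A.2(a), we have $\tilde\mu_k-\theta_k^0=\xi_k+o_P(1)$ and $\tilde\Sigma_k=I+o_P(1)$ in the $\theta$ coordinates, uniformly. The quadratic form is invariant under the change of coordinates, and $\|\xi_k\|^2\sim\chi^2_{m_k}$. ∎

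### A.8 Proof of Theorem 4.3

**Part (i).** Work on $S_0$, and let $\zeta=z-(I+J)\bar\theta$ as in Lemma A.6. W.h.p. $H_k/n=1+O(\tau\nu)$, so the choice of $\bar\beta$ gives $|\bar\theta_k-t_k|\le C\tau^2\nu\le1/10$.

Put $G=J(\theta-\bar\theta)$. Under $\Pi^0$, the conditional law of $\theta_k$ given the other coordinates is $P_k[\bar\theta_k+\zeta_k-G_k]$. Lemmas A.1, A.3 and A.4 give $\int\|G\|^2d\Pi^0\le Cs\delta^2$ w.h.p. By exchangeability, the event

$$\mathcal A=\Big\{X\text{ regular},\ |\bar\theta_k-t_k|\le\tfrac1{10},\ \int G_k^2\,d\Pi^0\le\delta\Big\}$$

has probability at least $1-C\delta-M^{-c}$. It is determined by $(X,\zeta)$. On $\mathcal A$ we have $\Pi^0(|G_k|>1/2)\le4\delta$. Lemma A.2, with hats, then shows:

- if $\zeta_k\in[-2\sigma,-\sigma]$, then $\pi_k^0<1/3$;
- if $\zeta_k\in[\sigma,2\sigma]$, then $\pi_k^0>2/3$ and $\int\theta_k\,d\Pi^0\le C\tau$.

Condition on $(X,\zeta_{-k})$. For regular $X$, the conditional variance of $\zeta_k$ is of order $\sigma^2$, and its conditional mean is a centred Gaussian variable with variance at most $C\sigma^2$. So with probability at least $1/2$, its conditional density is at least $c_0/\sigma$ on $[-2\sigma,2\sigma]$. For small $\delta$, Markov's inequality gives $P(\mathcal A^c|X,\zeta_{-k})<c_0$ with probability at least $3/4$. When both hold, each of the two intervals contains a value of $\zeta_k$ at which $\mathcal A$ occurs. Call these values $x_-$ and $x_+$.

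The log-odds of $\pi_k^0$ are convex in $\zeta_k$, with derivative $\int\theta_k\,d\Pi^0/\pi_k^0$. This derivative is at most $C\tau$ at $x_+$, and hence on $[x_-,x_+]$. On that interval the log-odds pass from below $-\log2$ to above $\log2$. So $\pi_k^0\in[1/3,2/3]$ on a subinterval of length at least $c/\tau$, which has conditional probability at least $c/(\sigma\tau)$. Lemma A.4 transfers the conclusion to $\pi_k$.

**Part (ii).** The argument resembles the stability constraint on small local fields in Thouless et al. (1977). At a local maximizer, every group with $\eta\le\gamma_k\le1-\eta$ has $Q_k=Q_k[h_k]$, where $h=z-Jb$. Thus $g_k(h_k)\ge\log\eta$, and $|\mu_k|\ge\tau$ by Lemma A.2(a).

For any set $T$ of such groups, the Hessian of $F$ in $\gamma_T$ is positive semidefinite:

$$\operatorname{diag}\Big(\frac1{\gamma_k(1-\gamma_k)}\Big)+\operatorname{diag}(\mu_T)J_{TT}\operatorname{diag}(\mu_T)\succeq0.$$

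Hence $J_{TT}+xI\succeq0$ with $x=2/(\eta\tau^2)$. Suppose $T$ is the disjoint union of two sets $T_1,T_2$ of size $j$. Writing $\|\cdot\|_*$ for the nuclear norm,

$$\|J_{T_1T_2}\|_*\le\operatorname{tr}(J_{TT}+xI)=2jx.\tag{A.19}$$

For fixed disjoint $T_1,T_2\subseteq S_0$, we can write $J_{T_1T_2}=(U_{T_1}^\top U_{T_1})^{1/2}WH_{T_2}^{-1/2}$. Here $W$ is a $j\times j$ standard Gaussian matrix and $H_{T_2}=\operatorname{diag}(H_k)_{k\in T_2}$. For regular $X$, therefore, $\|J_{T_1T_2}\|_*\ge c\nu\|W\|_*$.

The inequality $\|W\|_F^2\le\|W\|_*\|W\|$ and Cauchy–Schwarz give $E\|W\|_*\ge(E\|W\|_F)^2/E\|W\|\ge cj^{3/2}$. The nuclear norm is $\sqrt j$-Lipschitz in the Frobenius norm. By Gaussian concentration, $\|W\|_*\ge cj^{3/2}$ outside an event of probability $e^{-cj^2}$.

Take $j=\lceil C_3n/(\eta^2\tau^4)\rceil$ with $C_3$ large. Since $n\ge s\tau^2\ge\tau^6$, we have $j\ge C_3\log M$. A union bound over at most $M^{2j}$ pairs shows that, w.h.p., every pair satisfies

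$$\|J_{T_1T_2}\|_*\ge c\nu j^{3/2}>2jx.$$

This contradicts (A.19). So no local maximizer has $2j$ groups in $S_0$ with $\eta\le\gamma_k\le1-\eta$. ∎
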